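\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bsA}{{\boldsymbol A}}
\newcommand{\bsH}{{\boldsymbol H}}
\newcommand{\bsI}{{\boldsymbol I}}
\newcommand{\bsK}{{\boldsymbol K}}
\newcommand{\bsP}{{\boldsymbol P}}
\newcommand{\bsR}{{\boldsymbol R}}
\newcommand{\bsY}{{\boldsymbol Y}}
\newcommand{\bsG}{{\boldsymbol \Gamma}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\gA}{{\mathfrak A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
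\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reduction of Fredholm Determinants]{A Jost--Pais-Type Reduction of Fredholm Determinants Without Hilbert--Schmidt Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B10, 47G10, Secondary: 34L40.}
\keywords{Modified Fredholm determinants, semi-separable kernels, Jost functions, trace ideals.}

\begin{abstract}
Let $\bsK$ be the operator in $L^2((a,b);\cH)$ with integral kernel
\[
K(x,x')=\begin{cases}F_1(x)G_1(x'), & x'<x,\\ F_2(x)G_2(x'), & x<x',\end{cases}
\]
where $F_j(x)\in\cB(\cH_j,\cH)$ and $G_j(x)\in\cB(\cH,\cH_j)$ merely have square integrable operator norms. We prove that whenever $\bsK$ lies in the trace ideal $\cB_k$, $k\in\bbN$, the determinant ${\det}_k(\bsI-\alpha\bsK)$ equals that of a normalized Jost operator in $\cH_1$, times an explicit exponential. Previous results required Hilbert--Schmidt factors and $k\leq 2$.

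We determine exactly when the trace class formula holds without normalization. It can fail by a factor $e^{\alpha}$ although both of its sides are defined and all factors lie in $\cB_p$ for every $p>2$. For finite-dimensional $\cH_1$ and $\cH_2$ we also characterize the trace class property of $\bsK$. An application to Schr\"odinger operators with Hilbert--Schmidt-valued potentials is included.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

This paper is concerned with the range of validity of the Jost--Pais reduction of Fredholm determinants. To describe the problem, let $\cH,\cH_1,\cH_2$ be separable complex Hilbert spaces, let $-\infty\leq a<b\leq\infty$, and let $\bsK$ be the operator in $\cL=L^2((a,b);\cH)$ with the semi-separable integral kernel
\begin{equation}\label{1.1}
K(x,x')=\begin{cases}F_1(x)G_1(x'), & a<x'<x<b,\\ F_2(x)G_2(x'), & a<x<x'<b.\end{cases}
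\end{equation}
Abbreviating $H(x,x')=F_1(x)G_1(x')-F_2(x)G_2(x')$, one solves the Volterra equation
\begin{equation}\label{1.2}
\widehat F_1(x;\alpha)=F_1(x)-\alpha\int_x^b dx'\,H(x,x')\widehat F_1(x';\alpha),\quad \alpha\in\bbC,
\end{equation}
and forms the \emph{Jost operator}
\begin{equation}\label{1.3}
\cF(\alpha)=I_{\cH_1}-\alpha\int_a^b dx\,G_1(x)\widehat F_1(x;\alpha).
\end{equation}
The reduction in question is the identity
\begin{equation}\label{1.4}
{\det}_{\cL}(\bsI-\alpha\bsK)={\det}_{\cH_1}(\cF(\alpha)).
\end{equation}

For Schr\"odinger operators, \eqref{1.4} goes back to Jost and Pais \cite{JP51}. Matrix-valued kernels are treated in \cite[Ch.~IX]{GGK90} and \cite{GM03}, and the connection with Evans functions in \cite{GLM07}. In infinite dimensions, Carey, Gesztesy, Potapov, Sukochev, and Tomilov \cite[Theorem~2.13]{CGPST14} proved \eqref{1.4} for trace class $\bsK$ under the condition
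\begin{equation}\label{1.5}
\|F_j(\cdot)\|_{\cB_2},\ \|G_j(\cdot)\|_{\cB_2}\in L^2((a,b)),\quad j=1,2.
\end{equation}
Gesztesy and Nichols \cite{GN15} removed the trace class assumption by passing to the modified determinant ${\det}_2$, but retained \eqref{1.5}. These are the most general results known to us.

Condition \eqref{1.5} is not needed to define $\bsK$ or $\cF(\alpha)$; square integrable operator norms suffice. It also forces $\bsK$ to be Hilbert--Schmidt, and so excludes every operator for which a higher determinant is required. Our aim is to remove it altogether. To this end, let $E(\cdot\,;\alpha)$ solve
\begin{equation}\label{1.6}
E(x;\alpha)=I_{\cH_1}+\alpha\int_x^b dx'\,E(x';\alpha)G_1(x')F_1(x'),
\end{equation}
and introduce the \emph{normalized Jost operator}
\begin{equation}\label{1.7}
\cJ(\alpha)=E(a;\alpha)\cF(\alpha).
\end{equation}
(This amounts to passing to the familiar interaction picture.) We will prove that for every trace class $\bsK$ with bounded factors,
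\begin{equation}\label{1.8}
{\det}_{\cL}(\bsI-\alpha\bsK)={\det}_{\cH_1}(\cJ(\alpha))\exp\bigg(-\alpha\int_a^b dx\,\tr_{\cH}(F_1(x)G_1(x))\bigg),
\end{equation}
and that an analogous formula holds for ${\det}_k$ whenever $\bsK\in\cB_k(\cL)$. Thus the only trace ideal assumption that remains is the one which defines the left-hand side. This is Theorem \ref{t2.7}, the principal result of Section \ref{s2}.

One might expect \eqref{1.4} itself to hold whenever both of its sides are defined. Section \ref{s3} shows that this is false. For trace class $\bsK$ and $\alpha\neq0$, the right-hand side of \eqref{1.4} is defined if and only if $\int_a^b dx\,G_1(x)F_1(x)$ is trace class, and then
\begin{align}
&{\det}_{\cL}(\bsI-\alpha\bsK)=e^{\alpha\delta}\,{\det}_{\cH_1}(\cF(\alpha)),\label{1.9}\\
&\delta=\tr_{\cH_1}\bigg(\int_a^b dx\,G_1(x)F_1(x)\bigg)-\int_a^b dx\,\tr_{\cH}(F_1(x)G_1(x)).\label{1.10}
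\end{align}
Theorem \ref{t3.3} gives an example with $\delta=1$ whose factors lie in $\cB_p$ for all $p>2$. Hence the exponent $2$ in \eqref{1.5} is optimal for \eqref{1.4}, while \eqref{1.8} needs no such condition.

Section \ref{s4} turns to the assumption $\bsK\in\cB_1(\cL)$. If $\cH_1$ and $\cH_2$ are finite-dimensional, we express it by a necessary and sufficient condition on the factors. (We do not have such a criterion in infinite dimensions.) Section \ref{s5} applies Theorem \ref{t2.7} to Schr\"odinger operators.

We conclude with our conventions. The symbols $\cB$ and $\cB_p$ denote the bounded operators and the $\ell^p$-based trace ideals, and $\bsI$ is the identity in $\cL$. Operator-valued functions are called measurable if they are weakly measurable, and are integrated in the strong sense. If the $\cB_1$-norm of the integrand is integrable, the integral is a Bochner integral in $\cB_1$, by Pettis' theorem. We write ${\det}_k$ for the $k$th modified determinant, with ${\det}_1=\det$.

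The following facts will be used freely (cf.\ \cite[Chs.~2, 3, 9]{Si05}). By Lidskii's theorem, traces and determinants depend only on the nonzero eigenvalues and their algebraic multiplicities. Hence $\tr(AB)=\tr(BA)$ if both products are trace class, and ${\det}_k(I-AB)={\det}_k(I-BA)$ if both lie in $\cB_k$. Likewise, a quasi-nilpotent $A$ satisfies $\tr(A)=0$ if $A\in\cB_1$, and ${\det}_k(I-A)=1$ if $A\in\cB_k$. Finally, ${\det}_k(I-\cdot\,)$ is analytic on $\cB_k$, and $-\ln{\det}_k(I-A)=\sum_{\ell\geq k}\tr(A^\ell)/\ell$ for $\|A\|<1$.

\section{Semi-Separable Operators and the Normalized Jost Operator}\label{s2}

In this section we develop the reduction theory under the following assumption, which is that of \cite[Hypothesis~2.2]{CGPST14} with weak in place of uniform measurability.

\begin{hypothesis}\label{h2.1}
For $j=1,2$, the functions $F_j\colon(a,b)\to\cB(\cH_j,\cH)$ and $G_j\colon(a,b)\to\cB(\cH,\cH_j)$ are measurable, and
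\[
m(\cdot):=\sum_{j=1}^2\big(\|F_j(\cdot)\|+\|G_j(\cdot)\|\big)\in L^2((a,b)).
\]
\end{hypothesis}

Let $\gA$ be the algebra of integral operators $\bsY$ in $\cL$ whose kernels are measurable and satisfy
\begin{equation}\label{2.1}
\|Y(x,x')\|_{\cB(\cH)}\leq c\,m(x)m(x')\quad\text{a.e., for some $c\geq0$.}
\end{equation}
The subalgebras of kernels supported in $\{x'<x\}$ and in $\{x<x'\}$ are denoted by $\gA_-$ and $\gA_+$, respectively. We decompose $\bsK=\bsK_-+\bsK_+$ with $\bsK_\pm\in\gA_\pm$. As in \cite{CGPST14}, $\bsH_a\in\gA_-$ has the kernel $H(x,x')$ for $x'<x$, and $\bsH_b\in\gA_+$ has the kernel $-H(x,x')$ for $x<x'$. Introducing $S\in\cB(\cH_1,\cL)$ and $T\in\cB(\cL,\cH_1)$ by
\[
(Sv)(x)=F_1(x)v,\qquad Tf=\int_a^b dx\,G_1(x)f(x),
\]
one has
\begin{equation}\label{2.2}
\bsK=\bsH_b+ST.
\end{equation}
Multiplication in $\cL$ by the characteristic function of an interval $\Delta$ is denoted by $\bsP_\Delta$.

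\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ Each $\bsY\in\gA_\pm$ is quasi-nilpotent, and $(\bsI-\bsY)^{-1}-\bsI\in\gA_\pm$.\\
$(ii)$ If $\bsK\in\cB_p(\cL)$ with $1<p<\infty$, then $\bsK_\pm\in\cB_p(\cL)$.
\end{lemma}
\begin{proof}
The kernel of $\bsY^n$ is an integral over a simplex, and hence is bounded by $c^n m(x)m(x')\|m\|_{L^2}^{2n-2}/(n-1)!$. This gives $(i)$.

For $(ii)$, divide $(a,b)$ into consecutive intervals $\Delta_1,\dots,\Delta_n$ over which $m^2$ has equal integrals. By the Krein--Matsaev theorem (\cite[Ch.~III]{GK70}; for the block version see \cite[Sect.~2]{AJPR02}),
\[
\Big\|\sum_{i>j}\bsP_{\Delta_i}\bsK\bsP_{\Delta_j}\Big\|_{\cB_p}\leq c_p\|\bsK\|_{\cB_p},
\]
with $c_p$ depending only on $p$. The sum differs from $\bsK_-$ by a block diagonal operator of norm at most $\|m\|_{L^2}^2/n$. Lower semicontinuity of the $\cB_p$-norm yields $\bsK_-\in\cB_p(\cL)$, and then $\bsK_+=\bsK-\bsK_-\in\cB_p(\cL)$.
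\end{proof}

Fix $\alpha\in\bbC$ and abbreviate
\[
\bsR_b=(\bsI-\alpha\bsH_b)^{-1},\qquad \bsR_-=(\bsI-\alpha\bsK_-)^{-1}.
\]
By Lemma \ref{l2.2}\,$(i)$, equation \eqref{1.2} is solved by $\widehat F_1(\cdot\,;\alpha)v=\bsR_bSv$, and $\|\widehat F_1(x;\alpha)\|\leq c\,m(x)$. Iteration of \eqref{1.6} gives a bounded, norm continuous, and boundedly invertible solution $E(\cdot\,;\alpha)$ on $[a,b]$. By \eqref{1.6} and Fubini's theorem, the map $f\mapsto\int_a^b dx\,E(x;\alpha)G_1(x)f(x)$ sends $(\bsI-\alpha\bsK_-)f$ to $Tf$, so it equals $T\bsR_-$. Consequently,
\begin{equation}\label{2.3}
\cF(\alpha)=I_{\cH_1}-\alpha T\bsR_bS,\qquad E(a;\alpha)=I_{\cH_1}+\alpha T\bsR_-S.
\end{equation}
We also introduce
\begin{equation}\label{2.4}
\bsA_1=\alpha\bsK_+\bsR_b\in\gA_+,\qquad \bsA_2=-\alpha\bsK,\qquad \bsA_3=\alpha\bsK_-\bsR_-=\bsR_--\bsI\in\gA_-.
\end{equation}
The point of the next lemma is that the operator $ST$, which need not even be compact, can be traded for $\bsK_+$.

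\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. Then
\begin{align}
\cJ(\alpha)&=I_{\cH_1}-\alpha^2T\bsR_-\bsK_+\bsR_bS\label{2.5}\\
&=I_{\cH_1}-\alpha^2\iint_{x<x'}dx\,dx'\,E(x;\alpha)G_1(x)K(x,x')\widehat F_1(x';\alpha),\label{2.6}
\end{align}
and
\begin{equation}\label{2.7}
\bsI-\alpha^2\bsK_+\bsR_bST\bsR_-=(\bsI+\bsA_1)(\bsI+\bsA_2)(\bsI+\bsA_3).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{2.2}, $\alpha ST=\bsR_b^{-1}-\bsR_-^{-1}+\alpha\bsK_+$. Hence
\begin{align}
\alpha\bsR_-ST\bsR_b&=\bsR_--\bsR_b+\alpha\bsR_-\bsK_+\bsR_b,\label{2.8}\\
\alpha\bsR_bST\bsR_-&=\bsR_--\bsR_b+\alpha\bsR_b\bsK_+\bsR_-.\label{2.9}
\end{align}
Multiplying the two expressions in \eqref{2.3} gives
\[
\cJ(\alpha)=I_{\cH_1}+\alpha T[\bsR_--\bsR_b-\alpha\bsR_-ST\bsR_b]S,
\]
so \eqref{2.8} implies \eqref{2.5}. Formula \eqref{2.6} is \eqref{2.5} written out in terms of kernels. By \eqref{2.9}, the left-hand side of \eqref{2.7} equals $(\bsI+\alpha\bsK_+\bsR_b)(\bsI-\alpha\bsK_+\bsR_-)$, and the second factor is $(\bsI-\alpha\bsK)\bsR_-$.
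\end{proof}

Next, we need two facts on traces. The first is an operator-valued variant of Brislawn's averaging argument \cite{Br88}.

\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.1} and $\bsK\in\cB_1(\cL)$. Then $\|K(\cdot,\cdot)\|_{\cB_1(\cH)}\in L^2((a,b)^2)$. Moreover, $F_1G_1=F_2G_2$ a.e., $\|F_1(\cdot)G_1(\cdot)\|_{\cB_1(\cH)}\in L^1((a,b))$, and
\begin{equation}\label{2.10}
\tr_{\cL}(\bsK)=\int_a^b dx\,\tr_{\cH}(F_1(x)G_1(x)).
\end{equation}
\end{lemma}
\begin{proof}
Let $\bsK=\sum_n s_n(v_n,\cdot\,)_{\cL}\,u_n$ be a singular value decomposition. Let $u(x)$ and $v(x)$ be the operators from $\ell^2(\bbN)$ to $\cH$ with columns $s_n^{1/2}u_n(x)$ and $s_n^{1/2}v_n(x)$. Their Hilbert--Schmidt norms are square integrable, $K(x,x')=u(x)v(x')^*$ a.e., and $\tr_{\cL}(\bsK)=\int_a^b dx\,\tr_{\cH}(u(x)v(x)^*)$. It therefore suffices to show that $F_jG_j=uv^*$ a.e.

For $h,h'$ in an orthonormal basis of $\cH$ and a.e.\ $x'<x$ one has
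\[
(F_1(x)^*h,G_1(x')h')_{\cH_1}=(u(x)^*h,v(x')^*h')_{\ell^2(\bbN)}.
\]
Let $t$ be a common Lebesgue point of the countably many vector-valued functions occurring here. Averaging over $x\in(t,t+\varepsilon)$ and $x'\in(t-\varepsilon,t)$, and letting $\varepsilon\downarrow0$, yields $F_1(t)G_1(t)=u(t)v(t)^*$. Interchanging the two intervals gives the case $j=2$.
\end{proof}

For a product of $n\geq2$ elements of $\gA$, put
\begin{equation}\label{2.11}
\tau(\bsY_1\cdots\bsY_n)=\int_{(a,b)^n}dx_1\cdots dx_n\,Y_1(x_1,x_2)Y_2(x_2,x_3)\cdots Y_n(x_n,x_1).
\end{equation}
The integral converges absolutely in $\cB(\cH)$ by \eqref{2.1}. We extend $\tau$ by linearity.

\begin{lemma}\label{l2.5}
Assume Hypothesis \ref{h2.1}. If $\bsY\in\cB_1(\cL)$ is a finite sum of such products, then $\tau(\bsY)\in\cB_1(\cH)$ and $\tr_{\cL}(\bsY)=\tr_{\cH}(\tau(\bsY))$.
\end{lemma}
\begin{proof}
For $h\in\cH$ define $\iota_h\colon L^2((a,b))\to\cL$ by $\iota_h\phi=\phi h$. By \eqref{2.1}, $\iota_h^*\bsY_1$ and $\bsY_n\iota_{h'}$ are Hilbert--Schmidt operators. The formula for the trace of a product of two Hilbert--Schmidt integral operators gives
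\[
(h,\tau(\bsY)h')_{\cH}=\tr_{L^2((a,b))}(\iota_h^*\bsY\iota_{h'})=\sum_i(\phi_ih,\bsY\phi_ih')_{\cL},
\]
where $\{\phi_i\}$ is an orthonormal basis of $L^2((a,b))$. (In particular, $\tau(\bsY)$ depends only on $\bsY$.) Thus $\sum_n|(h_n,\tau(\bsY)h_n')_{\cH}|\leq\|\bsY\|_{\cB_1}$ for all orthonormal systems $\{h_n\}$ and $\{h_n'\}$, so $\tau(\bsY)$ is trace class. Letting $h_n=h_n'$ run through a basis gives equality of the traces.
\end{proof}

The last ingredient is the product formula for modified determinants of \cite{BCGNSZ21}. We need it for three factors and include a short proof. Let $\lambda_k(z)=\sum_{\ell=1}^{k-1}(-1)^{\ell-1}z^\ell/\ell$. Denote by $\rho_k(a_1,a_2,a_3)$ the noncommutative polynomial obtained from
\[
\lambda_k\big((1+a_1)(1+a_2)(1+a_3)-1\big)
\]
by deleting all monomials of degree less than $k$. For instance,
\begin{equation}\label{2.12}
\rho_2(a_1,a_2,a_3)=a_1a_2+a_1a_3+a_2a_3+a_1a_2a_3.
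\end{equation}

\begin{lemma}\label{l2.6}
Let $k\geq2$ and $A_1,A_2,A_3\in\cB_k$. Then $\rho_k(A_1,A_2,A_3)\in\cB_1$ and
\[
\prod_{i=1}^3{\det}_k(I+A_i)={\det}_k\big((I+A_1)(I+A_2)(I+A_3)\big)\exp\big(\tr\rho_k(A_1,A_2,A_3)\big).
\]
\end{lemma}
\begin{proof}
By H\"older's inequality, $\rho_k$ maps $\cB_k^3$ continuously into $\cB_1$. By density one may thus assume $A_i\in\cB_1$. Put $p(t)=(I+tA_1)(I+tA_2)(I+tA_3)-I$. The terms of degree less than $k$ in the polynomial $\tr\lambda_k(p(t))$ form the Taylor polynomial of
\[
\ln\det(I+p(t))=\sum_i\ln\det(I+tA_i),
\]
so their sum is $\sum_i\tr\lambda_k(tA_i)$. Hence $\tr\lambda_k(p(1))=\sum_i\tr\lambda_k(A_i)+\tr\rho_k(A_1,A_2,A_3)$. The claim follows from ${\det}_k(I+A)=\det(I+A)\exp(-\tr\lambda_k(A))$, $A\in\cB_1$.
\end{proof}

We can now state the principal result of this paper.

\begin{theorem}\label{t2.7}
Assume Hypothesis \ref{h2.1}, let $\alpha\in\bbC$ and $k\in\bbN$, and suppose that $\bsK\in\cB_k(\cL)$. Then $\cJ(\alpha)-I_{\cH_1}\in\cB_k(\cH_1)$, and the following hold.\\
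$(i)$ If $k=1$, then
\begin{equation}\label{2.13}
{\det}_{\cL}(\bsI-\alpha\bsK)={\det}_{\cH_1}(\cJ(\alpha))\exp\bigg(-\alpha\int_a^b dx\,\tr_{\cH}(F_1(x)G_1(x))\bigg).
\end{equation}
$(ii)$ If $k=2$, then
\begin{align}
&{\det}_{2,\cL}(\bsI-\alpha\bsK)={\det}_{2,\cH_1}(\cJ(\alpha))\,e^{-\alpha^2\sigma(\alpha)},\label{2.14}\\
&\sigma(\alpha)=\iint_{x<x'}dx\,dx'\,\tr_{\cH}\big(K(x,x')\widehat F_1(x';\alpha)E(x;\alpha)G_1(x)\big),\notag
\end{align}
where the integrand has integrable trace norm. If, in addition,
\begin{equation}\label{2.15}
\iint_{x<x'}dx\,dx'\,\big\|G_1(x)K(x,x')\widehat F_1(x';\alpha)\big\|_{\cB_1(\cH_1)}<\infty,
\end{equation}
then $\cJ(\alpha)-I_{\cH_1}\in\cB_1(\cH_1)$ and
\begin{equation}\label{2.16}
{\det}_{2,\cL}(\bsI-\alpha\bsK)={\det}_{\cH_1}(\cJ(\alpha)).
\end{equation}
$(iii)$ For every $k\geq2$, with $\bsA_i$ as in \eqref{2.4} and $\tau$ as in \eqref{2.11},
\begin{equation}\label{2.17}
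{\det}_{k,\cL}(\bsI-\alpha\bsK)={\det}_{k,\cH_1}(\cJ(\alpha))\exp\big(\tr_{\cH}\big[\tau(\rho_k(\bsA_1,\bsA_2,\bsA_3))\big]\big).
\end{equation}
\end{theorem}
\begin{proof}
The case $\alpha=0$ is clear, so let $\alpha\neq0$. We begin with $(iii)$. By Lemma \ref{l2.2}\,$(ii)$, the operators $\bsK_\pm$ and $\bsA_i$ belong to $\cB_k(\cL)$. Thus \eqref{2.5} gives $\cJ(\alpha)-I_{\cH_1}\in\cB_k(\cH_1)$. Commuting the factors $T\bsR_-$ and $\bsK_+\bsR_bS$ and using \eqref{2.7}, one obtains
\[
{\det}_{k,\cH_1}(\cJ(\alpha))={\det}_{k,\cL}\big((\bsI+\bsA_1)(\bsI+\bsA_2)(\bsI+\bsA_3)\big).
\]
Since $\bsA_1$ and $\bsA_3$ are quasi-nilpotent, ${\det}_k(\bsI+\bsA_1)={\det}_k(\bsI+\bsA_3)=1$. Lemmas \ref{l2.6} and \ref{l2.5} now yield \eqref{2.17}.

For $(ii)$, we insert $\bsA_2+\bsA_3+\bsA_2\bsA_3=-\alpha\bsK_+(\bsI+\bsA_3)$ into \eqref{2.12} and find
\[
\rho_2(\bsA_1,\bsA_2,\bsA_3)=-\alpha\bsA_1\bsK_+-\alpha\bsK_-\bsA_3-\alpha\bsK_+\bsG,\qquad \bsG=(\bsI+\alpha\bsR_b\bsK_+)\bsA_3.
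\]
The first two terms are trace class and lie in $\gA_+$ and $\gA_-$, so their traces vanish. The operator $\bsG\in\gA$ is Hilbert--Schmidt, and by \eqref{2.9},
\[
\alpha\bsR_bST\bsR_--\bsG=\bsI-\bsR_b+\alpha\bsR_b\bsK_+\in\gA_+.
\]
Its kernel therefore satisfies
\[
\Gamma(x',x)=\alpha\widehat F_1(x';\alpha)E(x;\alpha)G_1(x)\quad\text{for a.e.\ $x<x'$.}
\]
Hilbert--Schmidt operators in $\cL$ have kernels in $L^2((a,b)^2;\cB_2(\cH))$, so
\[
\tr_{\cL}(\bsK_+\bsG)=\iint_{x<x'}dx\,dx'\,\tr_{\cH}(K(x,x')\Gamma(x',x))=\alpha\sigma(\alpha),
\]
and the integrand has integrable trace norm. Together with $(iii)$ this proves \eqref{2.14}.

If \eqref{2.15} holds, the integral in \eqref{2.6} converges in $\cB_1(\cH_1)$. For a.e.\ $x<x'$, the two products of $E(x;\alpha)G_1(x)$ and $K(x,x')\widehat F_1(x';\alpha)$ are both trace class, and so have equal traces. Hence $\tr_{\cH_1}(\cJ(\alpha)-I_{\cH_1})=-\alpha^2\sigma(\alpha)$, and \eqref{2.14} becomes \eqref{2.16}.

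Finally, let $k=1$. By Lemma \ref{l2.4}, the integrand in \eqref{2.15} is bounded by the integrable function $c\,m(x)\|K(x,x')\|_{\cB_1}m(x')$. Thus \eqref{2.16} applies, and \eqref{2.13} follows from \eqref{2.10} and
\[
{\det}_{\cL}(\bsI-\alpha\bsK)={\det}_{2,\cL}(\bsI-\alpha\bsK)\exp(-\alpha\tr_{\cL}(\bsK)).\qedhere
\]
\end{proof}

Under \eqref{1.5}, condition \eqref{2.15} holds, and Liouville's formula gives
\[
{\det}_{\cH_1}(E(a;\alpha))=\exp\bigg(\alpha\int_a^b dx\,\tr_{\cH}(F_1(x)G_1(x))\bigg).
\]
Thus \eqref{2.13} reduces to the formula \eqref{1.4} of \cite{CGPST14}, and \eqref{2.16} reduces to the formula of \cite{GN15}. By \eqref{1.2} and H\"older's inequality, \eqref{2.15} and \eqref{2.16} remain valid if $\cB_2$ is replaced by $\cB_4$ in \eqref{1.5}. In that case the two factors of $\cJ(\alpha)$ need not have Fredholm determinants separately.

\begin{remark}\label{r2.8}
$(i)$ All terms on the right-hand side of \eqref{2.17} come from ordinary differential equations. Put $C=(F_1\;\;F_2)$ and $B=(G_1\;\;{-G_2})^\top$, and let $U(x,x';\alpha)$ be the propagator of $u'=\alpha BCu$ in $\cH_1\oplus\cH_2$. The resolvent formula of \cite[Theorem~2.5]{CGPST14} gives the kernels
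\begin{align*}
A_1(x,x')&=-\alpha\,(0\;\;F_2(x))\,U(x,x';\alpha)B(x'), && x<x',\\
A_3(x,x')&=\alpha F_1(x)E(x;\alpha)^{-1}E(x';\alpha)G_1(x'), && x'<x.
\end{align*}
$(ii)$ The reflection $x\mapsto-x$ interchanges the indices $1$ and $2$. Every formula in Sections \ref{s2} and \ref{s3} therefore has a counterpart in $\cH_2$, with the Volterra equations started at $a$. \hfill$\Diamond$
\end{remark}

\section{The Jost Operator Without Normalization}\label{s3}

In this section we determine what remains true if the factor $E(a;\alpha)$ is omitted. By \eqref{2.3},
\[
X(\alpha):=I_{\cH_1}-\cF(\alpha)=\sum_{n\geq1}\alpha^nX_n,\qquad X_n=T\bsH_b^{n-1}S,
\]
and in particular $X_1=\int_a^b dx\,G_1(x)F_1(x)$. Let $X_{\ell,n}$ be the coefficient of $\alpha^n$ in $X(\alpha)^\ell$, and put
\[
\Theta_{k,r}(\alpha)=\sum_{\ell=1}^{k-1}\frac1\ell\sum_{n\geq r}\alpha^nX_{\ell,n},\quad k,r\in\bbN.
\]
Note that $\Theta_{1,r}=0$.

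\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1} and $\bsK\in\cB_k(\cL)$ for some $k\in\bbN$.\\
$(i)$ Let $\alpha\neq0$. Then $\cF(\alpha)-I_{\cH_1}\in\cB_k(\cH_1)$ if and only if $X_1\in\cB_k(\cH_1)$.\\
$(ii)$ If $X_1\in\cB_k(\cH_1)$, then for all $\alpha\in\bbC$, $\Theta_{k,2k}(\alpha)$ is trace class and
\begin{align*}
&{\det}_{k,\cL}(\bsI-\alpha\bsK)={\det}_{k,\cH_1}(\cF(\alpha))\exp\big(q(\alpha)-\tr_{\cH_1}(\Theta_{k,2k}(\alpha))\big),\\
&q(\alpha)=\sum_{n=k}^{2k-1}\alpha^n\bigg(\sum_{\ell=k}^n\frac{\tr_{\cH_1}(X_{\ell,n})}{\ell}-\frac{\tr_{\cL}(\bsK^n)}{n}\bigg).
\end{align*}
$(iii)$ If $\|F_1(\cdot)\|_{\cB_{2k}},\|G_1(\cdot)\|_{\cB_{2k}}\in L^2((a,b))$, then for all $\alpha\in\bbC$, $\Theta_{k,k}(\alpha)$ is trace class and
\[
{\det}_{k,\cL}(\bsI-\alpha\bsK)={\det}_{k,\cH_1}(\cF(\alpha))\exp\big(-\tr_{\cH_1}(\Theta_{k,k}(\alpha))\big).
\]
\end{theorem}
\begin{proof}
From \eqref{2.2} and \eqref{2.3} one computes $\cF(\alpha)(I_{\cH_1}+\alpha X_1)=I_{\cH_1}-\alpha^2T\bsR_b\bsK S$, that is,
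\[
X(\alpha)-\alpha X_1+\alpha X(\alpha)X_1=\alpha^2T\bsR_b\bsK S\in\cB_k(\cH_1).
\]
This proves $(i)$. It also shows that $X(\cdot)$ is entire in $\cB_k(\cH_1)$ if $X_1\in\cB_k(\cH_1)$.

Set $r=2k$ in case $(ii)$ and $r=k$ in case $(iii)$. We claim that for $n\geq r$ the operators
\begin{equation}\label{3.1}
X_{n_1}\cdots X_{n_\ell},\qquad \bsH_b^n,\qquad T\bsH_b^i\bsK^jS,\qquad \bsK^jST\bsH_b^i
\end{equation}
are trace class, where $n_1+\dots+n_\ell=n$ and $i+j=n-1$.

In case $(iii)$, $S^*S=\int_a^b dx\,F_1(x)^*F_1(x)$ and $TT^*=\int_a^b dx\,G_1(x)G_1(x)^*$ lie in $\cB_k$. Hence $S,T\in\cB_{2k}$ and $X_1,\bsH_b\in\cB_k$, and the claim follows from H\"older's inequality. In case $(ii)$, the operators
\[
T\bsH_b=T\bsK-X_1T,\qquad \bsH_bS=\bsK S-SX_1,\qquad \bsH_b^2=\bsK\bsH_b-S(T\bsH_b)
\]
lie in $\cB_k$. Therefore $\bsH_b^i$, $T\bsH_b^i$, and $X_i$ can be written as products containing at least $\lfloor i/2\rfloor$, $\lceil i/2\rceil$, and $\lceil i/2\rceil$ factors from $\cB_k$, respectively. Each operator in \eqref{3.1} then contains at least $k$ such factors, which proves the claim.

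Since $X(\alpha)=\sum_{n\leq r}\alpha^nX_n+\alpha^{r+1}T\bsH_b^r\bsR_bS$, it follows that $\Theta_{k,r}$ is entire in $\cB_1(\cH_1)$. For small $|\alpha|$, expand
\[
-\ln{\det}_{k,\cH_1}(\cF(\alpha))+\tr_{\cH_1}(\Theta_{k,r}(\alpha))=\sum_{n\geq k}c_n\alpha^n.
\]
Then $c_n=\sum_{\ell=k}^n\tr(X_{\ell,n})/\ell$ for $n<r$. For $n\geq r$, cyclicity of the trace gives
\[
nc_n=\sum_{\ell=1}^n\frac n\ell\tr(X_{\ell,n})=\sum_{\ell=1}^n\ \sum_{n_1+\dots+n_\ell=n}n_1\tr(X_{n_1}\cdots X_{n_\ell}).
\]
This is the trace of the coefficient of $\alpha^{n-1}$ in $X'(\alpha)\cF(\alpha)^{-1}$. Now $X'(\alpha)=T\bsR_b^2S$ and $(\bsI-\alpha\bsK)\bsR_bS=S\cF(\alpha)$, so
\[
X'(\alpha)\cF(\alpha)^{-1}=T\bsR_b(\bsI-\alpha\bsK)^{-1}S.
\]
Using \eqref{3.1}, \eqref{2.2}, and the quasi-nilpotence of $\bsH_b$, one concludes that for $n\geq r$,
\[
nc_n=\sum_{i+j=n-1}\tr_{\cL}(\bsK^jST\bsH_b^i)=\tr_{\cL}(\bsK^n-\bsH_b^n)=\tr_{\cL}(\bsK^n).
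\]
Comparison with $-\ln{\det}_{k,\cL}(\bsI-\alpha\bsK)=\sum_{n\geq k}\alpha^n\tr_{\cL}(\bsK^n)/n$ proves $(ii)$ and $(iii)$ for small $|\alpha|$. Both sides are entire, so they hold for all $\alpha$.
\end{proof}

\begin{corollary}\label{c3.2}
Assume Hypothesis \ref{h2.1} and $\bsK\in\cB_1(\cL)$. If $X_1\in\cB_1(\cH_1)$, then \eqref{1.9} and \eqref{1.10} hold. Consequently, \eqref{1.4} is meaningful and true for all $\alpha\in\bbC$ if and only if $X_1\in\cB_1(\cH_1)$ and $\delta=0$. This is the case if $\|G_1(\cdot)F_1(\cdot)\|_{\cB_1(\cH_1)}\in L^1((a,b))$.
\end{corollary}
\begin{proof}
For $k=1$ one has $q(\alpha)=\alpha[\tr_{\cH_1}(X_1)-\tr_{\cL}(\bsK)]$, which equals $\alpha\delta$ by \eqref{2.10}. Under the last condition, $G_1(x)F_1(x)$ and $F_1(x)G_1(x)$ are both trace class a.e.\ (cf.\ Lemma \ref{l2.4}). Their traces then agree, so $\delta=0$.
\end{proof}

The condition on $X_1$ can fail even if $\bsK=0$: on $(0,1)$, take $F_2=G_2=0$ and constant $F_1,G_1$ such that $F_1G_1=0$ but $G_1F_1$ is not compact. The next result shows that the condition $\delta=0$ can fail as well.

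\begin{theorem}\label{t3.3}
There exist a bounded interval and piecewise constant functions $F_j,G_j$, $j=1,2$, with values in $\bigcap_{p>2}\cB_p$, such that $\bsK$ is trace class, $X_1=0$, and $\tr_{\cL}(\bsK)=-1$. Hence $\cF(\alpha)-I_{\cH_1}$ is trace class, but
\[
{\det}_{\cL}(\bsI-\alpha\bsK)=e^{\alpha}\,{\det}_{\cH_1}(\cF(\alpha)),\quad\alpha\in\bbC.
\]
\end{theorem}
\begin{proof}
For $n\in\bbN=\{1,2,\dots\}$ call $|n|=\lfloor\log_2n\rfloor$ the level of $n$. Level $\ell$ contains $2^\ell$ points. In $\ell^2(\bbN)$, and diagonally in finite direct sums of this space, consider
\[
\Lambda=\diag\big(2^{-|n|}\big),\qquad W=\diag\big((1+|n|)^{-2}\big).
\]
Call a bounded operator \emph{banded} if its matrix entries vanish as soon as the two levels differ by more than some constant. For $s,t\in\bbR$, let $\cA_{s,t}$ consist of the matrices $\Lambda^sW^tY$ with $Y$ banded. All products below are first formed on finitely supported vectors.

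A banded operator is a finite sum of operators which shift the level by a fixed amount. Conjugation by $\Lambda^sW^t$ multiplies the blocks of such an operator by a bounded sequence of scalars. Therefore
\begin{equation}\label{3.2}
\cA_{s,t}\,\cA_{s',t'}\subset\cA_{s+s',t+t'},\qquad \cA_{1,1}\subset\cB_1,\qquad \cA_{1/2,t}\subset\bigcap_{p>2}\cB_p,
\end{equation}
and the elements of $\cA_{s,t}$ are bounded if $s>0$.

\smallskip
\emph{Step 1: A rank-one projection as a sum of operators with square zero.} For $n\in\bbN$, $c\in\{0,1\}$, and either choice of sign, consider the operator which acts on the span of $e_n$ and $e_{2n+c}$ as
\[
2^{-|n|-2}\begin{pmatrix}1&\pm1\\ \mp1&-1\end{pmatrix}.
\]
Its square is zero. If $c$, the sign, and the parity of $|n|$ are fixed, these two-dimensional subspaces are mutually orthogonal. Summing over each of the eight resulting families gives $N_1,\dots,N_8\in\cA_{1,0}$ with $N_i^2=0$.

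The sum of the $N_i$ is diagonal. Its entry at $n\geq2$ is $2\cdot2^{-|n|-1}-2^{-|n|}=0$, and its entry at $n=1$ is $1$. Thus $\sum_iN_i=P$, the projection onto $\bbC e_1$.

\smallskip
\emph{Step 2: Two nilpotent operators whose difference has trace one.} In $\cH_1:=\ell^2(\bbN)^8$, let $Y_0$ have the block entries $N_j$ at the positions $(i,j)$ with $i<j$, and let $Y_0'$ have the block entries $-N_j$ at the positions with $i\geq j$. All other entries are zero. Both operators are block triangular with nilpotent diagonal, and hence are nilpotent.

Let $Q$ be the orthogonal projection all of whose block entries are $I/8$. Every block row of $Z=Y_0-Y_0'$ equals $(N_1,\dots,N_8)$, so $QZ=Z$ and $ZQ=QP$. Put
\[
\Sigma=WQ+(I-Q),\qquad Y=\Sigma Y_0\Sigma^{-1},\qquad Y'=\Sigma Y_0'\Sigma^{-1}.
\]
Since $\Sigma\in\cA_{0,0}$ and $\Sigma^{-1}\in\cA_{0,-1}$, the operators $Y$ and $Y'$ are nilpotent elements of $\cA_{1,-1}$. Moreover,
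\[
Y-Y'=WZ\big(QW^{-1}+I-Q\big)=QP+QWZ(I-Q)\in\cA_{1,1}.
\]
The last term is trace class and off-diagonal with respect to $Q$. Thus $\tr(Y-Y')=\tr(QP)=1$.

\smallskip
\emph{Step 3: Factorization.} Let $\cH=\cH_1\oplus\cH_1$ and $D=\Lambda^{1/2}W^{-2}$, and define
\[
S_0=\begin{pmatrix}D\\-D^{-2}YD\end{pmatrix},\qquad T_0=\begin{pmatrix}D^{-1}Y&D\end{pmatrix},\qquad N=\begin{pmatrix}Y&D^2\\0&-D^{-2}Y'D^2\end{pmatrix}.
\]
By \eqref{3.2}, the entries of $S_0$ and $T_0$ lie in $\cA_{1/2,-2}$ or $\cA_{1/2,1}$, so $S_0,T_0\in\bigcap_{p>2}\cB_p$. The operator $N$ is bounded and nilpotent. One computes $T_0S_0=0$ and
\[
K_0:=S_0T_0-N=\begin{pmatrix}0&0\\-D^{-2}Y^2&-D^{-2}(Y-Y')D^2\end{pmatrix}.
\]
The two nonzero entries lie in $\cA_{1,2}$ and $\cA_{1,1}$, so $K_0\in\cB_1(\cH)$. Conjugation by $D^2$ does not change diagonal matrix entries, and hence $\tr(K_0)=-1$.

\smallskip
\emph{Step 4: The kernel.} Let $N^d=0$, and let $\Pi_i$, $1\leq i\leq d$, be the orthogonal projection onto $\ker(N^i)\ominus\ker(N^{i-1})$. Then $\sum_i\Pi_i=I_{\cH}$, and $\Pi_iN\Pi_j=0$ for $i\geq j$. On $(a,b)=(0,d)$ set $\Pi(x)=\Pi_i$ for $i-1<x\leq i$. Write $K_0=C_1C_2$ with $C_1,C_2\in\cB_2(\cH)$, take $\cH_2=\cH$, and define
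\[
F_1(x)=\Pi(x)S_0,\quad G_1(x)=T_0\Pi(x),\quad F_2(x)=\Pi(x)C_1,\quad G_2(x)=C_2\Pi(x).
\]
Since $\Pi(x)N\Pi(x')=0$ for $x'<x$, one has $K(x,x')=\Pi(x)K_0\Pi(x')$ on both sides of the diagonal. Thus $\bsK=\iota K_0\iota^*$, where $\iota\colon h\mapsto\Pi(\cdot)h$ is an isometry from $\cH$ into $\cL$. Consequently, $\bsK$ is trace class with trace $-1$, while $X_1=T_0S_0=0$. Corollary \ref{c3.2} now applies with $\delta=1$.
\end{proof}

\begin{remark}\label{r3.4}
Multiplying $F_1$ and $F_2$ by a constant shows that $\delta$ can be any complex number. The telescoping in Step 1 is a familiar device in the theory of commutators of compact operators (cf.\ \cite{PT71}). That an example of this kind should exist was suggested by the algebraic $K$-theory of operator ideals \cite{CT08}, although no result from there is used. \hfill$\Diamond$
\end{remark}

\section{A Criterion for the Trace Class Property}\label{s4}

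By Lemma \ref{l2.4}, the condition $H(x,x)=0$ a.e.\ is necessary for $\bsK\in\cB_1(\cL)$. For sufficient conditions in terms of the regularity of the kernel we refer to \cite{ZLG24}. In this section we give a condition which is both necessary and sufficient when $\cH_1$ and $\cH_2$ are finite-dimensional; $\cH$ remains arbitrary.

For an open interval $\Delta\subseteq(a,b)$ put
\begin{equation}\label{4.1}
\omega(\Delta)=\iint_{\Delta\times\Delta}dx\,dx'\,\|H(x,x')\|_{\cB_2(\cH)}^2=\|\bsP_\Delta\bsH_a\bsP_\Delta\|_{\cB_2}^2+\|\bsP_\Delta\bsH_b\bsP_\Delta\|_{\cB_2}^2.
\end{equation}
For $t>0$, let $\kappa(t)$ be the largest number of pairwise disjoint open intervals $\Delta$ with $\omega(\Delta)\geq t^2$. It is finite because $\omega$ is superadditive and $\omega((a,b))<\infty$.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.1} with $n=\dim(\cH_1)+\dim(\cH_2)<\infty$, and let $0<p<2$. Then
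\begin{equation}\label{4.2}
\frac{p\sin(\pi p/2)\ln2}{\pi}\int_0^\infty dt\,t^{p-1}\kappa(t)\leq\|\bsH_a\|_{\cB_p}^p+\|\bsH_b\|_{\cB_p}^p\leq2np\int_0^\infty dt\,t^{p-1}\kappa(t).
\end{equation}
Moreover, $\bsK\in\cB_p(\cL)$ if and only if the integral is finite. In particular, $\bsK$ is trace class if and only if $\kappa\in L^1((0,\infty))$.
\end{theorem}
\begin{proof}
The kernels of $\bsK-\bsH_a$ and $\bsK-\bsH_b$ are $F_2(x)G_2(x')$ and $F_1(x)G_1(x')$, so these operators have finite rank. It therefore suffices to prove \eqref{4.2}. Fix $t>0$.

Starting at $a$, cut off consecutive intervals with $\omega(\Delta)=t^2$ for as long as possible. Since $\omega$ depends continuously on the endpoints, this divides $(a,b)$ into at most $\kappa(t)+1$ intervals, each with $\omega(\Delta)\leq t^2$. The block diagonal part of $\bsH_a$ with respect to this partition has norm at most $t$. The remaining part consists of at most $\kappa(t)$ block rows, each of rank at most $n$. Hence at most $n\kappa(t)$ singular values of $\bsH_a$ exceed $t$, and the same holds for $\bsH_b$. Integrating against $p\,t^{p-1}dt$ gives the upper bound.

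For the lower bound we use an inequality found in \cite{Li15}. If $Y=\left(\begin{smallmatrix}Y_1&Z\\0&Y_2\end{smallmatrix}\right)$ is Hilbert--Schmidt, then taking a Schur complement gives
\begin{align*}
\det(I+Y^*Y)&=\det(I+Y_1^*Y_1)\det\big(I+Y_2^*Y_2+Z^*(I+Y_1Y_1^*)^{-1}Z\big)\\
&\geq\det(I+Y_1^*Y_1)\det(I+Y_2^*Y_2).
\end{align*}
By induction this extends to any finite number of blocks. Choose $\kappa(t)$ disjoint intervals with $\omega(\Delta)\geq t^2$ and complete them to a partition of $(a,b)$. Both $\bsH_a$ and $\bsH_b$ are block triangular with respect to it. Since $\det(I+Y^*Y)\geq1+\|Y\|_{\cB_2}^2$, one infers from \eqref{4.1} that
\[
{\det}_{\cL}(\bsI+t^{-2}\bsH_a^*\bsH_a)\,{\det}_{\cL}(\bsI+t^{-2}\bsH_b^*\bsH_b)\geq\prod_\Delta\big(1+t^{-2}\omega(\Delta)\big)\geq2^{\kappa(t)}.
\]
Take logarithms and integrate against $t^{p-1}dt$. The lower bound follows by applying
\[
\int_0^\infty dt\,t^{p-1}\ln(1+s^2/t^2)=\frac{\pi s^p}{p\sin(\pi p/2)}
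\]
to each singular value $s$ of $\bsH_a$ and $\bsH_b$.
\end{proof}

For self-adjoint two-dimensional canonical systems, a criterion of a different form was obtained by Langer, Reiffenstein, and Woracek \cite{LRW24}, using estimates for Weyl coefficients. The counting function $\kappa$ is modeled on their partition algorithm, which determines the growth of the monodromy matrix up to a logarithmic factor. Theorem \ref{t4.1} requires neither self-adjointness nor a restriction on $n$, but, unlike the criterion in \cite{LRW24}, it is confined to square integrable factors.

As an illustration we consider the kernels $\varphi(\max\{x,x'\})$. Aleksandrov, Janson, Peller, and Rochberg \cite{AJPR02} gave necessary conditions and sufficient conditions for these to generate operators in $\cB_p$, $p\leq1$, with a gap in between.

\begin{corollary}\label{c4.2}
Let $\varphi\in L^2((0,1))$ and $0<p<2$. The kernel $\varphi(\max\{x,x'\})$ generates an operator in $\cB_p\big(L^2((0,1))\big)$ if and only if
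\[
\sum_\Delta\bigg(|\Delta|\int_\Delta dx\,|\varphi(x)-\varphi_\Delta|^2\bigg)^{p/2}<\infty.
\]
Here $\Delta$ runs through the dyadic subintervals of $(0,1)$, and $\varphi_\Delta$ is the mean of $\varphi$ over $\Delta$.
\end{corollary}
\begin{proof}
In this case $H(x,x')=\varphi(x)-\varphi(x')$ and $\omega(\Delta)=2|\Delta|\int_\Delta dx\,|\varphi(x)-\varphi_\Delta|^2$. Let $\nu(t)$ be the number of dyadic intervals with $\omega(\Delta)\geq t^2$. Their midpoints divide $(0,1)$ into intervals with $\omega<t^2$, so every open interval with $\omega\geq t^2$ contains one of these midpoints. Thus $\kappa(t)\leq\nu(t)$.

On the other hand, $\omega(\Delta')\leq\omega(\Delta)/2$ for dyadic $\Delta'\subsetneq\Delta$. The dyadic intervals with $t^2\leq\omega(\Delta)<2t^2$ are therefore disjoint, and $\nu(t)-\nu(2^{1/2}t)\leq\kappa(t)$. Integrating both inequalities gives
\[
(1-2^{-p/2})\sum_\Delta\omega(\Delta)^{p/2}\leq p\int_0^\infty dt\,t^{p-1}\kappa(t)\leq\sum_\Delta\omega(\Delta)^{p/2},
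\]
and Theorem \ref{t4.1} applies.
\end{proof}

\section{Schr\"odinger Operators with Hilbert--Schmidt Potentials}\label{s5}

In this final section we apply Theorem \ref{t2.7} to $-d^2/dx^2+V$ in $L^2(\bbR;\cH)$. In \cite[Theorem~3.3]{CGPST14} the potential is self-adjoint and satisfies $\|V(\cdot)\|_{\cB_1(\cH)}\in L^1(\bbR)$. We only assume the following.

\begin{hypothesis}\label{h5.1}
The function $V\colon\bbR\to\cB_2(\cH)$ is measurable, and $\|V(\cdot)\|_{\cB_2(\cH)}\in L^1(\bbR)$.
\end{hypothesis}

Using the polar decomposition $V=U_V|V|$, write $V=vu$ with $v=U_V|V|^{1/2}$ and $u=|V|^{1/2}$. Let $z=\zeta^2$ with $\operatorname{Im}(\zeta)>0$. The Birman--Schwinger operator $\bsK(z)$ has the kernel
\[
K(z,x,x')=(2i\zeta)^{-1}e^{i\zeta|x-x'|}u(x)v(x'),
\]
and it is Hilbert--Schmidt because $\|u(\cdot)\|_{\cB_4},\|v(\cdot)\|_{\cB_4}\in L^2(\bbR)$. Let $\mu$ and $E$ be the bounded solutions of
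\begin{align}
\mu(x)&=I_{\cH}+\frac1{2i\zeta}\int_x^\infty dx'\,\big(e^{2i\zeta(x'-x)}-1\big)V(x')\mu(x'),\label{5.1}\\
E(x)&=I_{\cH}+\frac1{2i\zeta}\int_x^\infty dx'\,E(x')V(x').\label{5.2}
\end{align}
Then $e^{i\zeta x}\mu(x)$ is the Jost solution, and $\cF(z)=I_{\cH}-(2i\zeta)^{-1}\int_{\bbR}dx\,V(x)\mu(x)$ is the operator-valued Jost function.

\begin{theorem}\label{t5.2}
Assume Hypothesis \ref{h5.1} and let $z\in\bbC\backslash[0,\infty)$. Then $E(-\infty)\cF(z)-I_{\cH}\in\cB_1(\cH)$ and
\begin{equation}\label{5.3}
{\det}_{2,L^2(\bbR;\cH)}(\bsI-\bsK(z))={\det}_{\cH}\big(E(-\infty)\cF(z)\big).
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $V$ has compact support. Then Hypothesis \ref{h2.1} holds with
\[
F_1=e^{i\zeta x}u,\quad G_1=(2i\zeta)^{-1}e^{-i\zeta x}v,\quad F_2=e^{-i\zeta x}u,\quad G_2=(2i\zeta)^{-1}e^{i\zeta x}v.
\]
For $\alpha=1$ one verifies $\widehat F_1=e^{i\zeta x}u\mu$, and \eqref{2.6} reads
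\begin{equation}\label{5.4}
E(-\infty)\cF(z)=I_{\cH}+\frac1{4z}\iint_{x<x'}dx\,dx'\,e^{2i\zeta(x'-x)}E(x)V(x)V(x')\mu(x').
\end{equation}
Condition \eqref{2.15} holds because $\|V(x)V(x')\|_{\cB_1}\leq\|V(x)\|_{\cB_2}\|V(x')\|_{\cB_2}$. Hence \eqref{2.16} gives \eqref{5.3}.

In general, replace $V$ by $V_n=\chi_{[-n,n]}V$. Then $\bsK_n(z)\to\bsK(z)$ in Hilbert--Schmidt norm. By Gronwall's inequality applied to \eqref{5.1} and \eqref{5.2}, $\mu_n\to\mu$ and $E_n\to E$ in $\cB(\cH)$, uniformly on $\bbR$. Thus the left-hand side of \eqref{5.4} converges in operator norm, and the double integral converges in trace norm. Both \eqref{5.4} and \eqref{5.3} therefore pass to the limit.
\end{proof}

The normalization cannot be omitted here. By \eqref{5.1}, $\cF(z)-I_{\cH}$ differs from $-(2i\zeta)^{-1}\int_{\bbR}dx\,V(x)$ by a trace class operator. Hence ${\det}_{\cH}(\cF(z))$ is undefined unless this integral is trace class.

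\end{document}
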